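# Social Learning over Endogenous Networks: Beyond Data-Independent Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Bayesian social learning is the standard scheme for distributed hypothesis testing. The general convergence theorems for its linear and log-linear versions assume that the network evolves independently of the observations. We determine what happens without this assumption. Consider an irreducible family of stochastic matrices with uniformly positive diagonals. Either rule learns under all data-dependent, persistently connected switching within the family *if and only if* the matrices have a common left Perron vector. If they do not, some uniformly connected switching almost surely makes all agents certain of a false hypothesis, although each would learn the truth alone. On any fixed strongly connected network, a data-dependent one-step delay on one link has the same effect. For type-symmetric weights, we also show that the log-linear rule tolerates arbitrary data-dependent weights and bounded delays if interactions are rare. It suffices that the average weight an informed agent gives to others be below a constant times the Kullback–Leibler divergence of its signal. This order of magnitude is sharp.

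## I. Introduction

Non-Bayesian social learning describes how a network of agents identifies an unknown state from private observations. It serves both as a behavioral model [1], [2] and as an algorithm of distributed inference [3], [4].

Let $\mathcal V$ be a finite set of agents and $\Theta$ a finite set of hypotheses, one of which, $\theta^*$, is true. Agent $i$ holds a belief $\mu_i(t,\cdot)$, a probability distribution on $\Theta$. It receives signals $s_i(t)$ with likelihoods $\ell_i(\cdot|\theta)$. The *linear* rule [1] is
$$
\mu_i(t+1,\theta)=a_{ii}(t)\psi_i(t+1,\theta)+\sum_{j\ne i}a_{ij}(t)\mu_j(t,\theta),\tag{1}
$$
where $A(t)=(a_{ij}(t))$ is a stochastic matrix and $\psi_i(t+1,\theta)\propto \ell_i(s_i(t+1)|\theta)\mu_i(t,\theta)$ is the agent's Bayesian posterior. The *log-linear* rule [2]–[4] is
$$
\mu_i(t+1,\theta)\propto \ell_i(s_i(t+1)|\theta)\prod_{j\in\mathcal V}\mu_j(t,\theta)^{a_{ij}(t)}.\tag{2}
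$$

The main question about these rules is whether $\mu_i(t,\theta^*)\to1$ for every agent. The known sufficient conditions fall into two groups. The first concerns fixed strongly connected networks [1], [3], [5]. The second allows weights that follow a prescribed schedule [2], [4] or are drawn independently at random [6]. In both groups the network is *exogenous*: it does not react to the data.

Many networks do react. People give more weight to similar opinions [7], [8], sensors transmit when they observe something unusual, and an adversarial scheduler may inspect the messages it delays. For plain consensus this causes no difficulty. Convergence under reciprocity [9]–[11] and robustness to bounded delays [10], [12] are proved for each sequence of weights separately, so the origin of the sequence is irrelevant. Proofs of learning, however, rely on laws of large numbers or on martingales whose coefficients involve future weights. These arguments fail once the weights depend on the signals.

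Earlier work avoids this obstacle by changing the algorithm. In the Byzantine setting, Su and Vaidya [13] feed the likelihood of the entire signal history into each update. The min-rule of [14] keeps a separate local belief, and [15] designs particular data-dependent weights from such local beliefs. To the best of our knowledge, it has remained open which endogenous networks the rules (1) and (2) themselves tolerate.

In this paper, we answer this question and give a second, independent sufficient condition. **First**, we prove that a family of weight matrices guarantees learning under all endogenous switching exactly when its members share a left Perron vector. In all other cases the agents can be made to learn a false hypothesis with probability one. We also show that no fixed network is robust to endogenous delays. **Second**, we prove that reciprocity restores robustness of the log-linear rule when agents interact rarely enough, and we find the sharp order of the admissible intensity.

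Section II fixes notation, and Section III states the problem. Sections IV and V present the two conditions. Section VI treats other pooling rules and homophily. The proofs are in Section VII, and Section VIII concludes.

## II. Preliminaries

Let $n=|\mathcal V|\ge2$. We write $\mathbf 1$ for the vector of ones, $e_j$ for the coordinate vectors, and $\operatorname{osc}x=\max_i x_i-\min_i x_i$. The graph of a nonnegative matrix $A$ has an arc $(j,i)$ when $a_{ij}>0$. A family of matrices is *irreducible* if the union of their graphs is strongly connected.

The *persistent graph* $\mathcal G_\infty$ of a sequence $A(t)$ consists of the arcs $(j,i)$ with $\sum_t a_{ij}(t)=\infty$. Its components are taken without regard to the directions of arcs. We call it *connected* if it has one component.

Given a filtration $(\mathcal F_t)$, let $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. We use four standard facts.

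- *Robbins–Siegmund theorem* [16]. Let $V_t,J_t,\beta_t\ge0$ be adapted, with $\mathbb E_tV_{t+1}\le V_t-J_t+\beta_t$ and $\sum\beta_t<\infty$ a.s. Then a.s. $V_t$ has a finite limit and $\sum J_t<\infty$.
- *Martingale law of large numbers.* The sum of $t$ uniformly bounded martingale differences is $o(t)$ a.s.
- *Pinsker's inequality.* $\mathrm{KL}(P\|Q)\ge\frac12\|P-Q\|_1^2$.
- *Hoeffding's lemma.* If $(a_j)$ is a probability vector and the numbers $v_j$ lie in an interval of length $\Delta$, then $0\le\log\sum a_je^{v_j}-\sum a_jv_j\le\Delta^2/8$.

## III. Problem setup

An *environment* consists of the hypotheses, the signals and the priors. The following is assumed throughout.

**Assumption 1.**
- The vectors $s(t)=(s_i(t))_{i\in\mathcal V}$, $t\ge1$, are i.i.d. with finitely many values, and $s_i(t)$ has law $\ell_i(\cdot|\theta^*)$. Signals of different agents may be correlated.
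- All likelihoods and all priors $\mu_i(0,\theta)$ are positive.
- All weight matrices are stochastic and satisfy $a_{ii}\ge\eta$ for a constant $\eta>0$.

Put $D_i(\theta)=\mathrm{KL}(\ell_i(\cdot|\theta^*)\,\|\,\ell_i(\cdot|\theta))$. Agent $i$ is *informed* about $\theta$ if $D_i(\theta)>0$. The environment is *identifiable* if for every $\theta\ne\theta^*$ some agent is informed about $\theta$. Agent $i$ *learns* if $\mu_i(t,\theta^*)\to1$.

In the *delayed* versions of (1) and (2), agent $i$ uses $\mu_j(t-h_{ij}(t),\cdot)$ in place of $\mu_j(t,\cdot)$. Here $h_{ij}(t)\in\{0,\dots,\bar h\}$, $h_{ii}=0$, and beliefs at negative times equal the priors. Delays are absent unless mentioned.

### Endogenous switching

Let $(\mathcal F_t)$ be a filtration such that $s(t)$ is $\mathcal F_t$-measurable and $s(t+1)$ is independent of $\mathcal F_t$.

**Definition 1.** A *policy* in a family $\mathcal A$ is a sequence of $\mathcal F_t$-measurable matrices $A(t)\in\mathcal A$.

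A policy may use all past signals and beliefs, as well as additional randomness. It does not see future signals.

**Definition 2.** The family $\mathcal A$ is *reliable* for a rule if, for every identifiable environment and every policy in $\mathcal A$, all agents learn a.s. on the event that $\mathcal G_\infty$ is connected.

**Problem.** Characterize the reliable families.

### A test environment

Our general negative results use a single environment $\mathcal E_\sigma$, where $0<\sigma\le1$. It has two hypotheses $\theta^*$ and $\theta$, and an arbitrary common prior. The signals $s_i(t)\in\{-1,1\}$ are independent across agents, with
$$
\ell_i(s|\theta)=\frac{e^{\sigma s/2}}{2\cosh(\sigma/2)},\qquad \ell_i(s|\theta^*)=\ell_i(-s|\theta).
$$
Thus $\mathbb Es_i(t)=-\tanh(\sigma/2)$ and $D_i(\theta)=\sigma\tanh(\sigma/2)>0$. Every agent would learn in isolation. We say that the agents *mislearn* if a.s. all beliefs $\mu_i(t,\theta^*)$ tend to zero exponentially fast.

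## IV. The first condition: an invariant influence vector

**Definition 3.** An *invariant vector* of $\mathcal A$ is a positive probability vector $\pi$ such that $\pi^\top A=\pi^\top$ for all $A\in\mathcal A$.

### A. Learning criteria

**Theorem 1.** For an irreducible family $\mathcal A$, the following are equivalent:
1. $\mathcal A$ is reliable for the linear rule;
2. $\mathcal A$ is reliable for the log-linear rule;
3. $\mathcal A$ has an invariant vector.

Theorem 1 is an immediate consequence of two stronger statements. The first needs no connectivity or identifiability.

**Theorem 2.** Let $\mathcal A$ have an invariant vector. For either rule, every environment and every policy in $\mathcal A$, the following holds a.s.
- Each belief converges to a limit $\bar\mu_i$ with $\bar\mu_i(\theta^*)>0$.
- Agents in the same component of $\mathcal G_\infty$ have the same limit.
- This limit vanishes at every hypothesis about which some member of the component is informed.

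**Theorem 3.** The following statements hold for either rule.

(a) Let $\mathcal A$ be irreducible with no invariant vector. There is a policy under which the agents mislearn in $\mathcal E_\sigma$ for all sufficiently small $\sigma$. It uses finitely many matrices, and the union of its graphs over every time window of a certain fixed length is strongly connected.

(b) Let $A(t)\equiv A$ be irreducible, and let $a_{qj}>0$ for some $q\ne j$. There are $\mathcal F_t$-measurable delays $h_{qj}(t)\in\{0,1\}$, all other delays being zero, under which the agents mislearn in $\mathcal E_\sigma$ for all sufficiently small $\sigma$.

**Remark 1.** The policies in Theorem 3 only count steps and occasionally read the latest signal of one agent. They succeed because a signal moves the log-odds by $\sigma$, whereas its mean drift is only of order $\sigma^2$. Reweighting a signal after seeing it produces a bias of order $\sigma$. The outcome resembles confirmatory bias [17], but here no signal is misread.

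### B. Comparison to alternative conditions

*1) Uniform connectivity.* On exogenous networks, uniform strong connectivity ensures learning [4], [6]. By Theorem 3(a), it does not suffice on endogenous ones. Under an invariant vector it is also unnecessary: Theorem 2 allows arbitrarily small weights and arbitrarily long periods without communication.

*2) Reciprocity.* Consider the matrices
$$
A_+=\frac13\begin{pmatrix}2&1\\2&1\end{pmatrix},\qquad A_-=\frac13\begin{pmatrix}1&2\\1&2\end{pmatrix}.\tag{3}
$$
They are type-symmetric, and each produces consensus in one step. Nevertheless, the family $\{A_+,A_-\}$ is not reliable.

*3) Common choices of weights.* Doubly stochastic families, including all symmetric ones, are reliable. Equal-neighbor weights on a connected undirected graph have a Perron vector proportional to the sizes of the closed neighborhoods. A family of such matrices is therefore reliable exactly when these size vectors are proportional to each other.

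## V. The second condition: rare reciprocal interaction

Agents cannot always maintain an invariant vector, and by Theorem 3(b) it would not protect them from delays. We now give a condition of a different kind.

**Definition 4.** A sequence $A(t)$ is *type-symmetric* with constant $K\ge1$ if $a_{ij}(t)\le Ka_{ji}(t)$ for all $i,j,t$. The *interaction intensity* of agent $j$ is
$$
\bar\alpha_j=\limsup_{t\to\infty}\frac1t\sum_{\tau=1}^t\bigl(1-a_{jj}(\tau)\bigr).
$$

**Theorem 4.** There is $\kappa=\kappa(n,K,\eta,\bar h)>0$ with the following property. In an identifiable environment, for almost every sequence of signals, the delayed log-linear rule makes all agents learn under *every* choice of weights and delays such that
1. the weights are type-symmetric with constant $K$, and the delays are at most $\bar h$;
2. $\mathcal G_\infty$ is connected;
3. $\bar\alpha_j<\kappa D_j(\theta)$ whenever $D_j(\theta)>0$.

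The exceptional null set does not depend on the weights or delays, so these may even depend on future signals. Condition 3 holds in every environment if the off-diagonal weights tend to zero, or if the communication times have density zero.

The linear dependence on $D_j(\theta)$ cannot be improved.

**Proposition 1.** Let $n=2$ and $0<\sigma\le1/5$. There is a policy in $\{I,A_+,A_-\}$, with connected $\mathcal G_\infty$ and $\bar\alpha_j\le100D_j(\theta)$ for both agents, under which the log-linear rule mislearns in $\mathcal E_\sigma$.

### Comparison to alternative criteria

In [2], the danger for a time-varying network is that its weights decay too quickly. Theorem 4 and Proposition 1 show that an endogenous network faces the opposite danger as well. The agents must interact infinitely often, but interacting too intensely relative to the quality of their signals can reverse the outcome.

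## VI. Further extensions

### A. Other pooling rules

For real $p\neq0$, consider pooling by the power mean
$$
\mu_i(t+1,\theta)\propto\Bigl(a_{ii}(t)\psi_i(t+1,\theta)^p+\sum_{j\ne i}a_{ij}(t)\mu_j(t,\theta)^p\Bigr)^{1/p},\tag{4}
$$
which is (1) when $p=1$. Our proof of Theorem 3 covers every $p$. Changing the mean therefore does not remove the failure.

### B. Bounded confidence and homophily

Let $\phi_{ij}(t)=\phi_{ji}(t)\in[0,1]$ be any measurable symmetric function of the current beliefs of $i$ and $j$, with $\phi_{ii}=1$. The weights $a_{ij}=\phi_{ij}/n$, $i\ne j$, form symmetric matrices. By Theorem 2 the beliefs then converge, and each persistent component rejects every hypothesis that one of its members can reject.

The row normalization $a_{ij}=\phi_{ij}/\sum_k\phi_{ik}$ used in [7], [8] behaves differently. It can fail even though it is time-invariant and treats all agents and hypotheses alike.

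**Proposition 2.** Let $n=3$ and $\Theta=\{\theta^*,\theta\}$, with a common prior. Agent 1 has binary signals with $\ell_1(1|\theta^*)=0.25$ and $\ell_1(1|\theta)=0.22$. The other agents are uninformed. Let $\phi_{ij}=1$ if the log-odds of $i$ and $j$ differ by at most $0.1$, and $\phi_{ij}=1/2$ otherwise. With row-normalized weights, the log-linear rule mislearns.

## VII. Technical proofs

For a fixed $\theta\neq\theta^*$, put
$$
z_i(t)=\log\frac{\mu_i(t,\theta)}{\mu_i(t,\theta^*)},\qquad \xi_i(t)=\log\frac{\ell_i(s_i(t)|\theta)}{\ell_i(s_i(t)|\theta^*)}.
$$
The variables $\xi_i(t)$ are bounded, with $\mathbb E\xi_i=-D_i(\theta)$ and $\mathbb Ee^{\xi_i}=1$. Write $\hat z^i_j(t)=z_j(t-h_{ij}(t))$. The log-linear rule becomes
$$
z_i(t+1)=\sum_ja_{ij}(t)\hat z^i_j(t)+\xi_i(t+1).\tag{5}
$$

### A. Auxiliary lemmas

*1) A stochastic averaging inequality.* The first lemma uses convex functions weighted by an influence vector, as in [18], [19].

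**Lemma 1.** Let $A(t)$ be a policy in a family with invariant vector $\pi$. Let $x(t)\ge0$ and $\zeta(t)$ be adapted vectors, bounded for each $t$, such that
$$
x(t+1)\le A(t)x(t)+\zeta(t+1).
$$
Suppose that $\beta_t=\sum_i\bigl(|\mathbb E_t\zeta_i(t+1)|+\mathbb E_t\zeta_i(t+1)^2\bigr)$ is a.s. summable. Then a.s. every $x_i(t)$ has a finite limit, and the limits agree along the arcs of $\mathcal G_\infty$.

*Proof.* Let $\mathcal C$ be the class of nonnegative, nondecreasing, convex $C^2$ functions on $\mathbb R$ with bounded first and second derivatives. For $f\in\mathcal C$, put $V_f(t)=\sum_i\pi_if(x_i(t))$ and $y(t)=A(t)x(t)$. Taylor's formula and $\pi^\top A(t)=\pi^\top$ give
$$
\mathbb E_tV_f(t+1)\le V_f(t)-J_f(t)+C_f\beta_t,\qquad
J_f=\sum_i\pi_i\Bigl(\sum_ja_{ij}f(x_j)-f(y_i)\Bigr)\ge0.
$$
Hence a.s. $V_f(t)$ converges and $\sum_tJ_f(t)<\infty$.

Take $f_0(u)=\log(1+e^u)$. Convergence of $V_{f_0}$ shows that $x(t)$ is bounded, so $f_0$ is strongly convex on an interval containing all its values. Moreover,
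$$
\sum_ja_{ij}(x_j-y_i)^2=\tfrac12\sum_{j,k}a_{ij}a_{ik}(x_j-x_k)^2\ge\eta\sum_ja_{ij}(x_j-x_i)^2.
$$
It follows that
$$
\sum_t\sum_{i,j}a_{ij}(t)(x_j(t)-x_i(t))^2<\infty.\tag{6}
$$

By (6), $y(t)-x(t)\to0$. Also $\zeta(t)\to0$, by the Robbins–Siegmund theorem applied to the partial sums of $\zeta_i(t)^2$. Thus $\limsup_t(x_i(t+1)-x_i(t))\le0$ for each $i$. Since $V_{f_0}$ converges and $1/2\le f_0'\le1$ on $[0,\infty)$, we get $x(t+1)-x(t)\to0$.

For each bounded open interval $I$ with rational endpoints, choose a $C^2$ function $g_I$ that is positive on $I$ and zero elsewhere. For large $M$ we have $g_I+M(1+f_0)\in\mathcal C$. Therefore a.s. all the sums $\sum_i\pi_ig_I(x_i(t))$ converge.

Suppose that $\liminf x_i(t)<\limsup x_i(t)$. Since the increments vanish, every point between these two numbers is a limit point of $x_i(t)$. Take a limit point $x^*$ of the vector $x(t)$, and an interval $I$ between the two numbers that contains no coordinate of $x^*$. Then $\sum_k\pi_kg_I(x_k(t))\to0$, which is impossible because $x_i(t)$ has limit points in $I$. So $x(t)$ converges, and (6) gives equality of the limits along persistent arcs. ∎

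*2) Forecasts under the linear rule.* Define the forecast and its error by
$$
m_i(t,s)=\sum_\vartheta\mu_i(t,\vartheta)\ell_i(s|\vartheta),\qquad d_i(t)=\|m_i(t,\cdot)-\ell_i(\cdot|\theta^*)\|_1.
$$
Several consecutive forecasts were used in [5] to eliminate false hypotheses. Two are enough.

**Lemma 2.** If agent $i$ is informed about $\theta$, then under (1) and any policy
$$
\mu_i(t,\theta)\le C\bigl(d_i(t)+\mathbb E_td_i(t+1)\bigr),
$$
where $C$ depends only on the likelihoods and $\eta$.

*Proof.* Choose a signal value $b$ for which $f(\vartheta)=\ell_i(b|\vartheta)-\ell_i(b|\theta^*)$ satisfies $f(\theta)\ne0$. Write $\langle\mu,f\rangle=\sum_\vartheta\mu(\vartheta)f(\vartheta)$, so that $|\langle\mu_i(t+1),f\rangle|\le d_i(t+1)$.

Let $\chi(s)=\mathbb 1\{s=b\}-\ell_i(b|\theta^*)$, and let $\psi^s$ be the posterior of $\mu_i(t)$ after signal $s$. The variable $\chi(s_i(t+1))$ has conditional mean zero, and the neighbors' terms in (1) are $\mathcal F_t$-measurable. Hence
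$$
\mathbb E_t\bigl[\chi(s_i(t+1))\langle\mu_i(t+1),f\rangle\bigr]=a_{ii}(t)\sum_s\ell_i(s|\theta^*)\chi(s)\langle\psi^s,f\rangle.
$$
Replacing $\ell_i(s|\theta^*)$ by $m_i(t,s)$ changes the last sum by at most $d_i(t)$ and turns it into $\langle\mu_i(t),f^2\rangle$. Therefore
$$
\mu_i(t,\theta)f(\theta)^2\le d_i(t)+\eta^{-1}\mathbb E_td_i(t+1).\qquad∎
$$

*3) Linearization for weak signals.*

**Lemma 3.** In $\mathcal E_\sigma$, let the values $\hat z^i_j(t)$, $j\in\mathcal V$, lie in an interval $J$ of length $\delta$. Under (2) or (4), with or without delays, $z_i(t+1)$ is within $\sigma$ of $J$, and
$$
z_i(t+1)=\sum_ja_{ij}(t)\hat z^i_j(t)+\sigma g_is_i(t+1)+r_i.
$$
For (2), $g_i=1$ and $r_i=0$. For (4), $g_i=a_{ii}(t)$ and $|r_i|\le|p|(\delta+2\sigma)^2/8$.

*Proof.* For (2), this is (5). For (4), put $u_i=z_i(t)+\sigma s_i(t+1)$ and $u_j=\hat z_j^i(t)$ for $j\ne i$. Let $v_j=-\log(1+e^{-u_j})$ and $v_j'=-\log(1+e^{u_j})$. Then $v_j-v_j'=u_j$ and
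$$
pz_i(t+1)=\log\sum_ja_{ij}e^{pv_j}-\log\sum_ja_{ij}e^{pv_j'}.
$$
Thus $e^{pz_i(t+1)}$ is a weighted average of the numbers $e^{pu_j}$, which proves the first claim. Both $v_j$ and $v_j'$ are 1-Lipschitz functions of $u_j$. Hoeffding's lemma, applied to each sum, proves the second. ∎

*4) Evolution matrices under type-symmetry.* Consider the deterministic system
$$
x_i(t+1)=\sum_ja_{ij}(t)x_j(t-h_{ij}(t)).\tag{7}
$$
Let $U(t,t_0)e_j$ be its solution with $x(t_0)=e_j$ and $x(t)=0$ for $t<t_0$. The entries of $U$ lie in $[0,1]$. Since (7) preserves order,
$$
U_{ij}(t,t_0)\ge U_{ik}(t,\tau)U_{kj}(\tau,t_0),\qquad t_0\le\tau\le t.\tag{8}
$$

Proskurnikov and Calafiore [12] proved, in continuous time, that type-symmetry keeps the diagonal of $U$ uniformly positive despite delays. We need the following discrete-time form, and include a proof by their induction over sets of agents.

**Lemma 4.** Let the weights be type-symmetric with constant $K$, and let the delays be at most $\bar h$. There is $\varrho=\varrho(n,K,\eta,\bar h)\in(0,1]$ such that

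(i) $U_{jj}(t,t_0)\ge\varrho$ for all $j$ and $t\ge t_0$;

(ii) if $\mathcal G_\infty$ is connected, then for each $t_0$ all entries of $U(t,t_0)$ are at least $\varrho$ for large $t$.

*Proof.* We use induction on the number of agents; for one agent take $\varrho=1$. Let $\varrho'$ satisfy (i) for all smaller networks. Put $\delta=\varrho'/(8Kn)$ and $\gamma=\delta\eta^{\bar h+1}$.

Let $x(t)=U(t,t_0)e_j$, and note that $x_k(t+1)\ge\eta x_k(t)\ge0$. Call $(S,\tau,c)$ a *level* if $x_k(t)\ge c$ for all $k\in S$ and $t\in[\tau-\bar h,\tau]$. In particular, $(\{j\},t_0+\bar h,\eta^{\bar h})$ is a level, and $x_j\ge\eta^{\bar h}$ on $[t_0,t_0+\bar h]$.

**Step 1.** Take a level with $S\ne\mathcal V$, and put $f(t)=\sum_{k\in S,\,l\notin S}a_{kl}(t)$. Induction on $t$ gives
$$
x_k(t)\ge c\Bigl(1-\sum_{u=\tau}^{t-1}f(u)\Bigr),\qquad k\in S,\ t\ge\tau.
$$
If $\sum_{u\ge\tau}f(u)\le1/2$, then $x_k\ge c/2$ on $S$ from time $\tau$ on, and we call the level *terminal*. Otherwise, let $t_1$ be the first time with $\sum_{u=\tau}^{t_1}f(u)>1/2$. Then $x_k(t)\ge c/2$ for $k\in S$ and $t\in[\tau-\bar h,t_1]$.

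**Step 2.** In the second case, we claim that $x_m(t_2)\ge\delta c$ for some $m\notin S$ and $t_2\in[\tau,t_1+1]$. Suppose not, and put $b_m(t)=\sum_{k\in S}a_{mk}(t)$. For $m\notin S$ and $t\in[\tau,t_1]$, equation (7) reads
$$
x_m(t+1)=(a_{mm}+b_m)x_m(t)+\sum_{l\notin S,\ l\ne m}a_{ml}x_l(t-h_{ml})+g_m(t),
$$
where
$$
g_m(t)=\sum_{k\in S}a_{mk}\bigl(x_k(t-h_{mk})-x_m(t)\bigr)\ge b_m(t)c/4.
$$
This is a system of the form (7) on $\mathcal V\setminus S$, with the same constants, nonnegative history and nonnegative inputs. By type-symmetry, some $m\notin S$ has $\sum_{t=\tau}^{t_1}b_m(t)\ge1/(2Kn)$. Superposition and the induction hypothesis give
$$
x_m(t_1+1)\ge\varrho'\sum_{t=\tau}^{t_1}g_m(t)\ge\delta c,
$$
a contradiction.

**Step 3.** It follows that $(S\cup\{m\},t_2+\bar h,\gamma c)$ is a level, and that $x_k\ge\gamma c$ for $k\in S$ throughout $[\tau,t_2+\bar h]$. After at most $n-1$ such enlargements, we reach either a terminal level or a level with $S=\mathcal V$. In the latter case its lower bound persists forever. This proves (i) with $\varrho=\eta^{\bar h}\gamma^{n-1}$. If $\mathcal G_\infty$ is connected, type-symmetry gives $\sum f=\infty$ for every proper nonempty $S$. No level is then terminal, and (ii) follows. ∎

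### B. Proof of Theorem 2

*1) The log-linear rule.* Fix $\theta\ne\theta^*$. Put
$$
x_i=e^{z_i/2},\qquad u_i(t)=e^{(A(t)z(t))_i/2},\qquad \rho_i=\mathbb Ee^{\xi_i/2}.
$$
For an informed agent $\rho_i<1$, and for an uninformed agent $\xi_i\equiv0$. By convexity, $u(t)\le A(t)x(t)$. Since $x_i(t+1)=u_i(t)e^{\xi_i(t+1)/2}$, we have
$$
\mathbb E_t\,\pi^\top x(t+1)\le\pi^\top x(t)-\sum_i\pi_i(1-\rho_i)u_i(t).
$$
Hence $\sum_tu_i(t)<\infty$ a.s. for informed agents, and their values $x_i(t)$ tend to zero.

Lemma 1 now applies with $\zeta_i(t+1)=u_i(t)(e^{\xi_i(t+1)/2}-1)$. Thus all ratios $\mu_i(t,\theta)/\mu_i(t,\theta^*)$ have finite limits. These limits are constant on components and vanish at informed agents, which proves the theorem for (2).

*2) The linear rule.* As in [1], consider $W(t)=-\sum_i\pi_i\log\mu_i(t,\theta^*)\ge0$. Concavity of the logarithm, invariance of $\pi$ and Pinsker's inequality give
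$$
\mathbb E_tW(t+1)\le W(t)-\frac\eta2\sum_i\pi_id_i(t)^2.
$$
So $W$ converges a.s., the beliefs in $\theta^*$ stay away from zero, and $\sum_t\mathbb Ed_i(t)^2<\infty$. By Lemma 2,
$$
\sum_t\mathbb E\mu_i(t,\theta)^2<\infty\quad\text{if $i$ is informed about }\theta.\tag{9}
$$

Fix any $\theta\in\Theta$ and put $x_i(t)=\mu_i(t,\theta)$. Then $x(t+1)=A(t)x(t)+\zeta(t+1)$, where
$$
\zeta_i(t+1)=a_{ii}(t)x_i(t)\left(\frac{\ell_i(s_i(t+1)|\theta)}{m_i(t,s_i(t+1))}-1\right).
$$
Let $\ell_0>0$ be the smallest likelihood value. Abbreviate $\ell^*=\ell_i(\cdot|\theta^*)$ and $m=m_i(t,\cdot)$.

If $i$ is uninformed about $\theta$, then
$$
|\zeta_i|\le \frac{d_i}{\ell_0},\qquad 0\le\mathbb E_t\zeta_i=a_{ii}x_i\sum_s\frac{(\ell^*(s)-m(s))^2}{m(s)}\le \frac{d_i^2}{\ell_0}.
$$
If $i$ is informed, then
$$
|\zeta_i|\le \frac{x_i}{\ell_0},\qquad |\mathbb E_t\zeta_i|=a_{ii}x_i\Bigl|\sum_s(\ell^*(s)-m(s))\frac{\ell_i(s|\theta)}{m(s)}\Bigr|\le \frac{x_id_i}{\ell_0}.
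$$
In both cases, the square summability of $d_i$ and (9) verify the hypothesis of Lemma 1. The beliefs therefore converge and agree on components. By (9), the limits vanish where claimed. ∎

### C. Proof of Theorem 3

We prove both parts together, for (2) and for every rule (4).

**Step 1. Regular and exceptional steps.** By irreducibility and positivity of the diagonals, there are admissible matrices $A_1,\dots,A_m$, possibly repeated, such that all entries of $B=A_m\cdots A_1$ are at least some $\beta>0$. In part (b), all of them equal $A$. Let $\pi$ be the positive left Perron vector of $B$, normalized to sum to one. Recall that $\operatorname{osc}Bx\le(1-\beta)\operatorname{osc}x$.

In part (a), choose $A_*\in\mathcal A$ with $c=A_*^\top\pi-\pi\ne0$. Choose $j$ with $c_j\ne0$, and put $c'=0$. An *exceptional step* uses the matrix $A_*$.

In part (b), an exceptional step uses $A$ with $h_{qj}=1$. Put $c=-\pi_qa_{qj}e_j$ and $c'=-c$.

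In both cases,
$$
(c+c')^\top\mathbf 1=0,\qquad\|c\|_1+\|c'\|_1\le2,\qquad c_j\ne0.
$$
Choose $k$ so large that, with $N=km$ and $R=2N+6$,
$$
\varepsilon:=(1-\beta)^{k-1}R\le\eta|c_j|/4.
$$

The policy runs in cycles. A cycle starting at time $\tau$ applies the word $A_1,\dots,A_m$ exactly $k$ times without delays, and reaches time $u=\tau+N$. If $s_j(u)=\operatorname{sign}c_j$, it then makes one exceptional step. After this the next cycle starts. The policy is adapted, and every window of $2m+1$ steps contains a complete word.

Below, $O(\cdot)$ denotes a deterministic bound that is uniform in the cycle and in the beliefs.

**Step 2. The agents stay close.** We show by induction that $\operatorname{osc}z(\tau)\le R\sigma$ at the start of each cycle, provided that $\sigma$ is small. This holds at time zero because the prior is common.

Assume it holds at $\tau$, and put $Z=\pi^\top z(\tau)$. By Lemma 3, all values during the cycle lie in an interval of length $O(\sigma)$, so all remainders are $O(\sigma^2)$. Also $\|B^{k-1}z(\tau)-Z\mathbf 1\|_\infty\le\varepsilon\sigma$. Iterating Lemma 3 gives
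$$
\begin{aligned}
z(u)&=Z\mathbf 1+\sigma\sum_{l=1}^{N}W_ls(\tau+l)+r,\\
z(u-1)&=Z\mathbf 1+\sigma\sum_{l=1}^{N-1}W_l's(\tau+l)+r',
\end{aligned}\tag{10}
$$
where $\|r\|_\infty,\|r'\|_\infty\le\varepsilon\sigma+O(\sigma^2)$. The matrices $W_l,W_l'$ are deterministic and substochastic, and $W_N$ is diagonal with entries $g_i\ge\eta$. Since $\pi^\top B^k=\pi^\top$, we also have $\pi^\top r=O(\sigma^2)$.

By (10), all coordinates at times $u-1$ and $u$ are within $(N+2)\sigma$ of $Z$ when $\sigma$ is small. An exceptional step adds at most $\sigma$ to this distance. This completes the induction.

**Step 3. The drift.** Let $Z^+$ be the value of $\pi^\top z$ at the start of the next cycle. Let $I$ be the indicator of the event $s_j(u)=\operatorname{sign}c_j$. Then
$$
Z^+-Z=\bigl(\pi^\top z(u)-Z\bigr)+I\cdot\bigl(\pi^\top z(u+1)-\pi^\top z(u)\bigr).
$$
Condition on $\mathcal F_\tau$. The signals after the stopping time $\tau$ are independent, and each has mean $O(\sigma)$. By (10), the first term has conditional mean $O(\sigma^2)$.

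On the event $I=1$, Lemma 3 gives
$$
\pi^\top z(u+1)-\pi^\top z(u)=c^\top z(u)+c'^\top z(u-1)+\sigma w^\top s(u+1)+O(\sigma^2)
$$
with a fixed vector $w$. Substitute (10). The terms containing $Z$ cancel, and the expression becomes
$$
\sigma|c_j|g_j+\sigma Y+r'',\qquad|r''|\le2\varepsilon\sigma+O(\sigma^2).
$$
Here $Y$ is a fixed linear combination of signals other than $s_j(u)$. It is independent of $I$ and has mean $O(\sigma)$. Since $\mathbb P(I=1|\mathcal F_\tau)\ge1/4$, we obtain
$$
\mathbb E[Z^+-Z\,|\,\mathcal F_\tau]\ge\frac{\eta|c_j|}8\sigma-O(\sigma^2).
$$

For small $\sigma$, this lower bound is a positive constant. The increments of $Z$ are bounded, so the martingale law of large numbers shows that $Z$ grows at least linearly in the number of cycles. Cycles have bounded length, and the values $z_i$ stay within $O(\sigma)$ of $Z$. Hence $\liminf_t z_i(t)/t>0$ a.s. for every $i$. ∎

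### D. Proof of Theorem 4

Take $\varrho$ from Lemma 4, and put $c=\log(2/\varrho)$ and $\kappa=\varrho/(2c)$. Fix $\theta\ne\theta^*$. By (5) and superposition,
$$
z_i(t)=z_i^0(t)+\sum_j\sum_{\tau=1}^tU_{ij}(t,\tau)\xi_j(\tau),
$$
where $|z_i^0(t)|\le\|z(0)\|_\infty$. Uninformed agents contribute nothing, and at least one agent is informed. It suffices to prove that the inner sum tends to $-\infty$ for each informed $j$. Write $\xi=\xi_j$, $D=D_j(\theta)$ and $\alpha=1-a_{jj}$.

**Step 1. A decomposition of the signals.** We use the two-sided reflection familiar from queueing theory. Let $y(0)=0$ and
$$
b(\tau)=y(\tau-1)+\xi(\tau),\qquad y(\tau)=\min\{c,\max\{b(\tau),0\}\}.
$$
Define the overflow $w=\max\{b-c,0\}$ and the underflow $v=\max\{-b,0\}$. Then
$$
\xi(\tau)=y(\tau)-y(\tau-1)+w(\tau)-v(\tau).\tag{11}
$$
The strong law of large numbers gives $\sum_{\tau\le t}(v-w)=Dt+o(t)$ a.s. In particular, $\sum_{\tau\le t}v\ge Dt+o(t)$.

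By convexity of the exponential,
$$
e^{y(\tau)}\le e^{b(\tau)}+v(\tau)-e^cw(\tau).
$$
The variables $e^{b(\tau)}-e^{y(\tau-1)}=e^{y(\tau-1)}(e^{\xi(\tau)}-1)$ are bounded martingale differences. Summing, we get $e^c\sum_{\tau\le t}w\le\sum_{\tau\le t}v+o(t)$ a.s. Since $e^{-c}=\varrho/2$,
$$
\limsup_{t\to\infty}\frac1t\sum_{\tau=1}^t\bigl(w(\tau)-\varrho v(\tau)\bigr)\le-\frac{\varrho D}2\quad\text{a.s.}\tag{12}
$$
This event involves only the signals. The rest of the proof is deterministic.

**Step 2. The influence of past signals.** Fix $i$ and $t$, and put
$$
G(\tau)=U_{ij}(t,\tau),\qquad M(\tau)=\max_{\tau\le u\le t}G(u).
$$
The sequence $M$ is nonincreasing. By (8) and Lemma 4(i),
$$
\varrho M(\tau)\le G(\tau)\le M(\tau)\le1.
$$
Inequality (8) also gives $G(\tau)\ge a_{jj}(\tau)G(\tau+1)$ for $\tau<t$, and hence $G(\tau+1)-G(\tau)\le\alpha(\tau)M(\tau)$.

Apply summation by parts to $c-y(\tau)\in[0,c]$:
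$$
\sum_{\tau=1}^tG(\tau)\bigl(y(\tau)-y(\tau-1)\bigr)\le c+c\sum_{\tau=1}^t\alpha(\tau)M(\tau).
$$
Together with (11), this yields
$$
\sum_{\tau=1}^tG(\tau)\xi(\tau)\le c+\sum_{\tau=1}^tM(\tau)q(\tau),\qquad q=c\alpha+w-\varrho v.
$$

**Step 3. Conclusion.** By (12) and $\bar\alpha_j<\kappa D$, the averages of $q$ have a negative upper limit. So there are $\gamma>0$ and $C\ge0$, independent of $t$, such that $\sum_{\tau\le u}(q(\tau)+\gamma)\le C$ for all $u$. Since $M$ is nonincreasing with values in $[0,1]$, Abel summation gives $\sum_{\tau\le t}M(\tau)(q(\tau)+\gamma)\le C$. Therefore
$$
\sum_{\tau=1}^tU_{ij}(t,\tau)\xi_j(\tau)\le c+C-\gamma\sum_{\tau=1}^tU_{ij}(t,\tau).
$$
By Lemma 4(ii), for each fixed $\tau$ the term $U_{ij}(t,\tau)$ is eventually at least $\varrho$. The right-hand side thus tends to $-\infty$. ∎

### E. Proofs of Propositions 1 and 2

*1) Proof of Proposition 1.* Let $L=\lfloor1/(25\sigma^2)\rfloor\ge1$. At multiples of $L$, use $A_+$ if $z_1\ge z_2$ and $A_-$ otherwise. At all other times use $I$. The persistent graph is connected. Since $D=\sigma\tanh(\sigma/2)\in[\sigma^2/3,\sigma^2/2]$, we have $\bar\alpha_j\le2/(3L)\le100D$.

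Let $S_i$ be the sum of $\xi_i$ over one block of $L$ steps. The common pooled log-odds at successive multiples of $L$ form a random walk with increments
$$
\tfrac12(S_1+S_2)+\tfrac16|S_1-S_2|.
$$
The variable $X=(S_1-S_2)/(2\sigma)$ is a sum of $L$ independent symmetric variables with values in $\{-1,0,1\}$ and variance $v\ge1/3$. Thus $\mathbb EX^2=Lv$ and $\mathbb EX^4\le3L^2v^2$. Hölder's inequality gives
$$
\mathbb E|X|\ge\frac{(\mathbb EX^2)^{3/2}}{(\mathbb EX^4)^{1/2}}\ge\frac{\sqrt L}3.
$$
The mean increment is at least $\sigma\sqrt L/9-L\sigma^2/2$, which is positive because $\sigma\sqrt L\le1/5$. Within a block, each $z_i$ stays within $L\sigma$ of the last pooled value. The strong law completes the proof. ∎

*2) Proof of Proposition 2.* The variable $\xi_1$ equals $a=\log1.04$ with probability $3/4$ and $-b=-\log(25/22)$ with probability $1/4$. Note that $a<0.1<b$. By symmetry, $z_2=z_3$ at all times. Put $d=z_1-z_2$ and $Z=(z_1+z_2+z_3)/3$.

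If $|d|\le0.1$, pooling sets $d$ to zero and preserves $Z$. Otherwise, the first row of the weight matrix is $(\frac12,\frac14,\frac14)$ and the other rows are $(\frac15,\frac25,\frac25)$. Pooling then multiplies $d$ by $0.3$ and changes $Z$ by $-d/30$.

By induction, $d$ is bounded and $d(t)\le\xi_1(t)\le a$ for $t\ge1$. So pooling never decreases $Z$, and it increases $Z$ by at least $b/30$ after each signal with $\xi_1=-b$. The strong law gives
$$
\liminf_{t\to\infty}\frac{Z(t)}t\ge\frac13\Bigl(\frac{3a}4-\frac b4\Bigr)+\frac b{120}=\frac{10a-3b}{40}.
$$
This is positive because $1.04^{10}>1.48>(25/22)^3$. ∎

## VIII. Conclusion

Data-independence of the network is an essential hypothesis in social learning. When the weights react to the observations, a common left Perron vector is necessary and sufficient for an irreducible family to guarantee learning, under both the linear and the log-linear rule. Uniform connectivity and reciprocity cannot replace it, and it does not protect against data-dependent delays.

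For the log-linear rule, rare reciprocal interaction protects against both kinds of endogeneity. The admissible intensity is proportional to the agents' information. We have not optimized the constant $\kappa$, and we have not established an analogue of Theorem 4 for the linear rule.
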